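# Hopf orders in $K[C_{p^n}]$: explicit generators, and a counterexample to the Mézard–Romagny–Tossici conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a complete discretely valued field, of characteristic $0$ or $p$, with perfect residue field of characteristic $p$. We give explicit generators for every Hopf order in $K[C_{p^n}]$, for all $p$ and $n$. We deduce that every finite flat model of $\mu_{p^n}$ is the kernel of an integral model of the Kummer isogeny. Mézard, Romagny and Tossici conjectured that this isogeny can be chosen within the filtered group schemes of Sekiguchi and Suwa. We disprove their conjecture for every odd $p$.

## 1. Introduction

Let $R$ be a complete discrete valuation ring with fraction field $K$, uniformizer $\pi$, and perfect residue field $k$ of characteristic $p$. Put $e=v_K(p)\le\infty$. Let $g$ generate $C_{p^n}$. The Hopf orders $H\subset K[C_{p^n}]$ are the coordinate rings of the finite flat models of $\mu_{p^n,K}$. Every automorphism $g\mapsto g^a$ preserves $H$, so isomorphic models give the same order.

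### Previous results

The Hopf orders are known explicitly for $n=1$ by Tate–Oort [TO]. For $n=2$ they are known by Greither [Gr], Byott [By], Underwood [Un] and Tossici [To].

For $n\ge3$, explicit descriptions were available only for special families. These include the families of Larson [Lar], Childs–Underwood [CU] and Mézard–Romagny–Tossici [MRT1]. In characteristic $p$, Elder and Keating [EK] obtained a further family from Galois scaffolds.

The classification of finite flat group schemes by Frobenius modules [dJ, Ki, Lau] parametrizes the orders abstractly by lattices; see Koch [Ko] and [MRT1]. That parametrization does not exhibit the order attached to a lattice. The following conjecture was proposed as an explicit answer.

A *filtered group scheme* is a tower $\mathcal E=\mathcal E_n\to\dots\to\mathcal E_0=0$ of smooth affine commutative $R$-group schemes in which $\mathcal E_j$ is an extension of $\mathcal E_{j-1}$ by
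$$\mathcal G^{\lambda_j}=\operatorname{Spec}R[T,1/(1+\lambda_jT)],\qquad\lambda_j\ne0 .$$
It comes with characters $t_j$ of $\mathcal E_j$ that restrict to $1+\lambda_jT$ and identify $\mathcal E_K$ with $\mathbb G_m^n$. A *Kummer group scheme* [MRT1, MRT2] is the finite flat kernel of an isogeny of filtered group schemes whose generic fibre is
$$(t_1,\dots,t_n)\mapsto(t_1^p,\ t_2^p/t_1,\ \dots,\ t_n^p/t_{n-1}).\tag{1}$$
In particular, it is a closed subgroup of $\mathcal E$ on which $t_j=g^{p^{n-j}}$.

**Conjecture** ([MRT1, §1.2], for $\operatorname{char}K=0$). *Every model of $\mu_{p^n,K}$ is a Kummer group scheme.*

The conjecture is true for $n\le2$, and [MRT1] gives evidence for $n=3$.

### New results

Call a Hopf order $H\subset K[\Gamma]$ *unipotent* if $\Gamma\subset1+\pi H$. Equivalently, its dual $H^*$ is local.

It suffices to classify unipotent orders. Indeed, put $\Gamma_+=\Gamma\cap(1+\pi H)$. The primitive idempotents of $H^*\subset R^\Gamma$ are the characteristic functions of the cosets of $\Gamma_+$. Hence $H=H_+[\Gamma]$, where $H_+=H\cap K[\Gamma_+]$ is unipotent. Conversely, each such $H_+[\Gamma]$ is a Hopf order.

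Let $\mathfrak S=W(k)[[u]]$ and $\mathfrak S_n=\mathfrak S/p^n$. Let $\varphi$ be the Frobenius lift with $\varphi(u)=u^p$. The kernel of $\mathfrak S\to R$, $u\mapsto\pi$, is generated by an element $E$. This is an Eisenstein polynomial in characteristic $0$, and $E=p$ in characteristic $p$.

Let $\mathrm{AH}(X)=\exp(\sum_i X^{p^i}/p^i)$ be the Artin–Hasse series. For $\theta=\sum_{a\ge0,\,b\ge1}p^a[c_{ab}]u^b\in u\mathfrak S$, put
$$\mathrm{AH}_\theta(T)=\prod_{a,b}\mathrm{AH}\big([c_{ab}]\pi^bT\big)^{p^a}\in1+\pi R\langle T\rangle ,$$
where $R\langle T\rangle$ is the $\pi$-adic completion of $R[T]$.

Let $\Theta=(\theta_{ij})_{0\le i,j<n}$ be a lower triangular matrix with entries in $u\mathfrak S$ and diagonal entries $u^{m_i}$. Define the column vectors
$$\mathbf p=(1,p,\dots,p^{n-1})^{\mathsf t},\qquad \nu=\Theta^{-1}\mathbf p\in\mathfrak S_n[1/u]^n,$$
and let $\mathfrak N(\Theta)=\sum_i\mathfrak S\nu_i\subset\mathfrak S_n[1/u]$. Call $\Theta$ *admissible* if

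1. $\Theta^{-1}\varphi(\Theta)$ has entries in $\mathfrak S$, and
2. $E\varphi(\nu_i)\in\mathfrak N(\Theta)$ for all $i$.

**Theorem A.** *If $\Theta$ is admissible, the triangular system*
$$g^{p^i}=\prod_{j\le i}\mathrm{AH}_{\theta_{ij}}(T_j)\qquad(0\le i<n)\tag{2}$$
*has a unique solution in elements $T_j\in K[C_{p^n}]$ integral over $R$. The ring $H(\Theta)=R[T_0,\dots,T_{n-1}]$ is a unipotent Hopf order.*

*Every unipotent Hopf order in $K[C_{p^n}]$ arises in this way. Moreover, $H(\Theta)\subset H(\Theta')$ if and only if $\mathfrak N(\Theta)\subset\mathfrak N(\Theta')$.*

For example, diagonal matrices with $pm_i\le m_{i+1}$ and $(p-1)m_{n-1}\le e$ give Larson's orders.

**Theorem B.** *Every model $G$ of $\mu_{p^n,K}$ is the kernel of an isogeny $\mathcal E\to\mathcal F$ with generic fibre (1), where $\mathcal E$ and $\mathcal F$ are smooth and affine with connected fibres. One can take $\mathcal E$ to be filtered for the reversed order $t_n,\dots,t_1$ of the coordinates.*

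**Theorem C.** *For each odd $p$ there are integers $n$ and $e_0$ with the following property. If $e_0\le e\le\infty$, there is a model of $\mu_{p^n,K}$ that has no closed embedding, with $t_j=g^{p^{n-j}}$, in any $n$-dimensional filtered group scheme. In particular, the conjecture is false.*

Theorem B is thus a corrected form of the conjecture. The value of $n$ in Theorem C is large. We do not determine the least $n$ for which the conjecture fails, and we do not decide it for $p=2$.

Section 2 gives a direct form of the lattice classification. The existence of such a bijection is known; what we need is a description of its functor of points. Section 3 proves Theorems A and B. Sections 4 and 5, which are independent of Sections 2 and 3, prove Theorem C.

## 2. From lattices to Hopf orders

### 2.1 A Tor functor

Let $\mathcal D=\mathfrak S[\Phi]$, with $\Phi s=\varphi(s)\Phi$. A left $\mathcal D$-module is an $\mathfrak S$-module with a semilinear endomorphism.

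Throughout, $A$ denotes a flat, $\pi$-adically complete $R$-algebra. There is a Frobenius-equivariant map $\mathfrak S\to W(R)$ with $u\mapsto[\pi]$. Since $V(w)s=V(w\varphi(s))$, the ring $W(A)$ is a right $\mathcal D$-module on which $\Phi$ acts as $V$. Write
$$\operatorname{Tor}_i(X)=\operatorname{Tor}^{\mathcal D}_i(W(A),X),$$
regarded as a functor of $A$. This is a variant of constructions of Cartier and Zink [Zi1, Zi2].

Call a $\mathcal D$-module *good* if it is a successive extension of modules $u^l\mathfrak S$ with $l\ge1$ and $\Phi=\varphi$. An *adapted basis* is one that lifts the generators $u^l$ of the graded pieces.

**Lemma 1.**

(a) *If $P$ is good with adapted basis $f_1,\dots,f_r$, then $\operatorname{Tor}_i(P)=0$ for $i>0$, and $T\mapsto\sum[T_j]\otimes f_j$ is a bijection $A^r\to\operatorname{Tor}_0(P)$.*

(b) *There are compatible isomorphisms $\operatorname{Tor}_0(u^l\mathfrak S)\cong1+\pi^lA$ sending $[T]\otimes\theta$ to $\mathrm{AH}_\theta(T)$.*

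(c) *If $\Phi Q=0$, then $\operatorname{Tor}_0(Q)=A\otimes_RQ/EQ$ and $\operatorname{Tor}_1(Q)=A\otimes_RQ[E]$, where $Q[E]$ is the kernel of $E$.*

*Proof.* (a) By the long exact sequence we may assume $P=u^l\mathfrak S$. This module is the cokernel of right multiplication by $\Phi-u^{(p-1)l}$ on $\mathcal D$, which is injective. So we must show that
$$A\times W(A)\to W(A),\qquad(T,z)\mapsto[T]+Vz-[\pi^{(p-1)l}]z$$
is bijective. Without the last term it is bijective, over $A$ and over every $A/\pi^j$. Since $[\pi]W(\pi^jA)\subset W(\pi^{j+1}A)$, the contraction principle gives the claim.

(b) Send $w\otimes\theta$ to $\prod_i\mathrm{AH}((\theta w)_i)$. This is the usual Artin–Hasse homomorphism. It is invariant under $V$, so it is well defined on the tensor product. It sends $[T]\otimes u^l$ to $\mathrm{AH}(\pi^lT)$, so it is bijective by (a).

(c) We have $\mathfrak S=\mathcal D/\mathcal D\Phi$, and $V$ is injective on $W(A)$ with cokernel $A$. Thus $W(A)\otimes^L_{\mathcal D}\mathfrak S=A$, and $\operatorname{Tor}_i(Q)=\operatorname{Tor}_i^{\mathfrak S}(A,Q)$. Now use that $A$ is flat over $R=\mathfrak S/E$. ∎

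### 2.2 Lattices

Let $\Gamma$ be any finite abelian $p$-group, with Pontryagin dual $\Gamma^\vee$. A *lattice for $\Gamma$* is a $\varphi$-stable $\mathfrak S$-submodule $\mathfrak M\subset u\mathfrak S\otimes\Gamma^\vee$ of finite colength. Let $\ell(\mathfrak M)$ be its colength in $\mathfrak S\otimes\Gamma^\vee$, and put
$$\varphi^*\mathfrak M=\mathfrak S\varphi(\mathfrak M),\qquad Q(\mathfrak M)=\mathfrak M/\varphi^*\mathfrak M .$$
Since $\varphi$ is finite flat of degree $p$, the module $Q(\mathfrak M)$ has length $(p-1)\ell(\mathfrak M)$. Call $\mathfrak M$ *admissible* if $E$ kills $Q(\mathfrak M)$.

For a subgroup $\Gamma'\subset\Gamma$, intersection and projection give an exact sequence
$$0\to\mathfrak M''\to\mathfrak M\to\mathfrak M'\to0\tag{3}$$
of lattices for $\Gamma/\Gamma'$, $\Gamma$ and $\Gamma'$. By flatness of $\varphi$, it stays exact after applying $Q$. So admissibility passes to $\mathfrak M'$ and $\mathfrak M''$. If $|\Gamma|=p$, then $\mathfrak M=u^l\mathfrak S/p$, and this is admissible exactly when $(p-1)l\le e$.

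Every lattice has a resolution $0\to P_1\to P_0\to\mathfrak M\to0$ by good modules. To see this, take $\Gamma'$ of index $p$, so that $\mathfrak M''=u^l\mathfrak S/p$, and let $P'_\bullet$ resolve $\mathfrak M'$. Lifting $P_0'\to\mathfrak M'$ to $\mathfrak M$ gives an $\mathfrak S$-linear surjection $P_0=u^l\mathfrak S\oplus P_0'\to\mathfrak M$. As $P_0'$ is free, we can define $\Phi$ on $P_0$ so that this surjection is $\mathcal D$-linear and we have exact sequences
$$0\to u^l\mathfrak S\to P_0\to P_0'\to0,\qquad0\to pu^l\mathfrak S\to P_1\to P_1'\to0.\tag{4}$$

It follows that $\operatorname{Tor}_1$ is left exact on lattices. By Lemma 1(b),
$$\operatorname{Tor}_1(u\mathfrak S\otimes\Gamma^\vee)=\operatorname{Tor}_1^{\mathbb Z}(1+\pi A,\Gamma^\vee)=\operatorname{Hom}(\Gamma,1+\pi A).$$
The map from $\operatorname{Tor}_1(\mathfrak M)$ to this group is injective. For $|\Gamma|=p$ it is the inclusion of $(1+\pi^lA)[p]$, and the general case follows from (3).

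Denote its image by $G_{\mathfrak M}(A)$. Left exactness gives
$$G_{\mathfrak M''}=\{\chi\in G_{\mathfrak M}:\chi|_{\Gamma'}=1\},\qquad G_{\mathfrak M_1\cap\mathfrak M_2}=G_{\mathfrak M_1}\cap G_{\mathfrak M_2}.\tag{5}$$

For a Hopf order $H$, put $\omega(H)=J/J^2$, where $J$ is the augmentation ideal of $H^*$.

**Proposition 2.** *If $\mathfrak M$ is admissible, then $G_{\mathfrak M}$ is represented by a unipotent Hopf order $H_{\mathfrak M}\subset K[\Gamma]$. The module $\omega(H_{\mathfrak M})$ has length at most $(p-1)\ell(\mathfrak M)$.*

*Proof.* We use induction and the notation of (4). Put $H'=H_{\mathfrak M'}$.

The universal point of $G_{\mathfrak M'}$ lies in $\operatorname{Tor}_0(P_1')(H')$. Lift it to $x\in\operatorname{Tor}_0(P_1)(H')$. The image of $x$ in $\operatorname{Tor}_0(P_0)$ is an element $b$ of the subgroup $1+\pi^lH'$. Since $\operatorname{Tor}_0$ is exact on (4), the points of $G_{\mathfrak M}(A)$ above $f:H'\to A$ correspond naturally to the elements $y\in1+\pi^lA$ with $y^p=f(b)$.

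The element $b$ dies in $\operatorname{Tor}_0(\mathfrak M)$, and hence in $\operatorname{Tor}_0(Q(\mathfrak M))=H'\otimes_RQ(\mathfrak M)$. By flatness of $H'$, it already dies in $H'\otimes_RQ(\mathfrak M'')$. So its class comes from $\operatorname{Tor}_0(\varphi^*\mathfrak M'')$, which means that
$$b\in(1+\pi^{pl}H')(1+\pi^lH')^p=1+\pi^{pl}H' .$$
Here we used $(p-1)l\le e$. Therefore $G_{\mathfrak M}$ is represented by
$$B=H'[T]\big/\big(\pi^{-pl}((1+\pi^lT)^p-b)\big),$$
which is free of rank $p$ over $H'$.

So $B$ is a finite flat Hopf algebra. The map $\operatorname{Spec}B\to\operatorname{Spec}R[\Gamma]$ is injective on points in finite flat algebras, so it is generically a closed immersion. Comparing ranks, it is generically an isomorphism.

Cotangent spaces are right exact, so the length of $\omega$ is subadditive in extensions. The order attached to $u^l\mathfrak S/p$ is $R[(g-1)/\pi^l]$, whose dual is $R[X]/(X^p-\pi^{(p-1)l}X)$ by [TO]. Its $\omega$ has length $(p-1)l$, and the bound follows. ∎

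**Proposition 3.** *The map $\mathfrak M\mapsto H_{\mathfrak M}$ is a bijection from admissible lattices to unipotent Hopf orders in $K[\Gamma]$. Moreover, $H_{\mathfrak M_1}\subset H_{\mathfrak M_2}$ if and only if $\mathfrak M_2\subset\mathfrak M_1$.*

*Proof.* Let $H$ be unipotent, and let $\chi:\Gamma\to1+\pi H$ be the inclusion. Consider the lattices $\mathfrak M$ with $\chi\in G_{\mathfrak M}(H)$.

Their colengths are bounded. Indeed, take a composition series $(\Gamma_i)$ of $\Gamma$, and let $u^{l_i}\mathfrak S/p$ be the corresponding graded pieces of $\mathfrak M$. Let $A_i$ be the image of $H$ in $K[\Gamma/\Gamma_{i-1}]$. By (5) and restriction, $\Gamma_i/\Gamma_{i-1}\subset1+\pi^{l_i}A_i$. This bounds $l_i$.

By (5) there is therefore a smallest such lattice. Call it $\mathfrak M$, and put $Q=Q(\mathfrak M)$.

Lemma 1(c) gives a homomorphism $G_{\mathfrak M}(A)\to A\otimes Q[E]$, natural in $A$. The image of $\chi$ is thus a primitive element of $H\otimes Q[E]$. Equivalently, it is an $R$-linear map
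$$\lambda:\omega(H)\to Q[E].$$
Let $\mathfrak M_1\subset\mathfrak M$ be the preimage of $\operatorname{im}\lambda$. It is a lattice, and $\chi$ dies in $\operatorname{Tor}_1(\mathfrak M/\mathfrak M_1)$. So $\chi\in G_{\mathfrak M_1}(H)$, and minimality gives $\mathfrak M_1=\mathfrak M$. Hence $\mathfrak M$ is admissible and $\lambda$ maps onto $Q$.

We now have $H_{\mathfrak M}\subset H$, and by naturality $\lambda$ factors as
$$\omega(H)\to\omega(H_{\mathfrak M})\to Q .$$
By the length bound in Proposition 2, the second map is bijective. So the first is surjective. The inclusion $H^*\subset H_{\mathfrak M}^*$ of finite local augmented algebras is then surjective on cotangent spaces. It is an equality by Nakayama's lemma. Thus $H=H_{\mathfrak M}$, and $\omega(H)$ has length $(p-1)\ell(\mathfrak M)$.

Suppose also that $H=H_{\mathfrak M_2}$ with $\mathfrak M_2$ admissible. Then $\mathfrak M\subset\mathfrak M_2$ by minimality, and $\ell(\mathfrak M)\le\ell(\mathfrak M_2)$ by Proposition 2. So $\mathfrak M_2=\mathfrak M$. The statement about inclusions also follows from minimality. ∎

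## 3. Proofs of Theorems A and B

Now let $\Gamma=C_{p^n}$, so that lattices are ideals of $\mathfrak S_n$. A *fractional ideal* is a finitely generated submodule of $\mathfrak S_n[1/u]$ containing a power of $u$.

The ring $\mathfrak S_n$ is Gorenstein of dimension one. Hence
$$\mathfrak N\mapsto\mathfrak N^{-1}=\{c:c\mathfrak N\subset\mathfrak S_n\}$$
is an inclusion-reversing involution on fractional ideals. It commutes with $\varphi^*$, by flatness. So $\mathfrak N^{-1}$ is an admissible lattice exactly when
$$u^{-1}\in\mathfrak N,\qquad\mathfrak N\subset\varphi^*\mathfrak N,\qquad E\varphi^*\mathfrak N\subset\mathfrak N .\tag{6}$$

The main point is that such a torsion module lifts to a free $\varphi$-stable submodule of $\mathfrak S^n$. We obtain the lift by ordering terms by their power of $u$, rather than by their power of $p$.

**Lemma 4.** *Every fractional ideal $\mathfrak N$ satisfying (6) equals $\mathfrak N(\Theta)$ for an admissible $\Theta$.*

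*Proof.* For $0\le i<n$, let $m_i$ be maximal such that $\mathfrak N$ contains an element
$$\nu_i=u^{-m_i}b_i,\qquad b_i\in p^i+u\mathfrak S_n .$$
Then $1\le m_0\le\dots\le m_{n-1}$. Write $u^m=\operatorname{diag}(u^{m_i})$.

The lowest-order term of any nonzero element of $\mathfrak N$ is a multiple of that of some $\nu_i$. So the $\nu_i$ generate $\mathfrak N$. The same holds for the $\varphi(\nu_i)$ in $\varphi^*\mathfrak N=\bigoplus_{0\le r<p}u^r\varphi(\mathfrak N)$, because different summands involve different exponents of $u$.

Cancelling lowest-order terms successively, we can therefore write any element of $\varphi^*\mathfrak N\cap u^{-a}\mathfrak S_n$ as $\sum s_j\varphi(\nu_j)$ with $s_j\in\mathfrak S\cap u^{pm_j-a}\mathfrak S$.

Apply this to $\nu_i-u^{(p-1)m_i}\varphi(\nu_i)$, with $a=m_i-1$. We obtain a matrix $M$ over $\mathfrak S$ such that
$$\nu=M\varphi(\nu),\qquad h:=u^mMu^{-pm}\in1+uM_n(\mathfrak S).$$
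As in Dwork's trick, the product $B=h\,\varphi(h)\,\varphi^2(h)\cdots$ converges in $1+uM_n(\mathfrak S)$ and satisfies $B=h\varphi(B)$. Since $b=h\varphi(b)$ and $\varphi^r(b)\to\mathbf p$, we have $b=B\mathbf p$. Thus $\Theta_0=B^{-1}u^m$ satisfies
$$\Theta_0^{-1}\varphi(\Theta_0)=M,\qquad\Theta_0^{-1}\mathbf p=\nu .$$

Since $B\equiv1\bmod u$, we can factor $B^{-1}=LU$ over $\mathfrak S$, with $L$ lower unitriangular and $U$ upper triangular. The $m_i$ are nondecreasing, so $u^{-m}Uu^m\in GL_n(\mathfrak S)$. Hence $\Theta=Lu^m$ has the same column span as $\Theta_0$. It satisfies condition 1, and $\mathfrak N(\Theta)=\mathfrak N$. Condition 2 follows from (6). ∎

**Proof of Theorem A.** Let $\Theta$ be admissible. By condition 1, $P=\Theta\mathfrak S^n$ is a good module, and the columns of $\Theta$ form an adapted basis. By Lemma 1, the map $\operatorname{Tor}_0(P)\to\operatorname{Tor}_0(u\mathfrak S^n)$ is
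$$A^n\to(1+\pi A)^n,\qquad T\mapsto\Big(\prod_{j\le i}\mathrm{AH}_{\theta_{ij}}(T_j)\Big)_i .\tag{7}$$
It is injective because it is triangular.

The module $P/p^nP$ is a lattice for $(\mathbb Z/p^n)^n$, and its points are the $p^n$-torsion elements of the image of (7). Map $(\mathbb Z/p^n)^n$ onto $\Gamma$ by sending the basis vectors to the $g^{p^i}$. The lattice induced on this quotient, as in (3), is
$$\mathfrak M=\{c:c\,\mathbf p\in\Theta\mathfrak S_n^n\}=\mathfrak N(\Theta)^{-1}.$$
It is admissible by condition 2. By (5), a character $\chi$ of $\Gamma$ lies in $G_{\mathfrak M}(A)$ exactly when $(\chi(g^{p^i}))_i$ lies in the image of (7).

Hence, for a finite $R$-algebra $A$ with $g\in A\subset K[\Gamma]$, the system (2) is solvable in $A$ if and only if $H_{\mathfrak M}\subset A$. Any two integral solutions lie in a common such $A$, so they agree. It follows that $H(\Theta)=H_{\mathfrak M}$. Proposition 3 and Lemma 4 give the remaining assertions. ∎

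**Proof of Theorem B.** First let $H=H(\Theta)$. Let $s_i\in R\langle T_0,\dots,T_i\rangle$ be the $i$th coordinate of (7). The ring $\hat O_i=R\langle T_0,\dots,T_{i-1}\rangle$ represents $\operatorname{Tor}_0$ of the projection of $P$ to its first $i$ coordinates. The elements $s_0,\dots,s_{i-1}$ are group-like in it.

Suppose inductively that $\hat O_i$ is the completion of the coordinate ring $O_i$ of a filtered group scheme with characters $s_0,\dots,s_{i-1}$. Modulo $\pi^{m_i}$, the element $s_i$ does not involve $T_i$. So it is congruent to some $D\in O_i$ that is group-like modulo $\pi^{m_i}$. Put
$$T'=(s_i-D)/\pi^{m_i},\qquad O_{i+1}=O_i[T',s_i^{-1}].$$
This is the standard extension by $\mathcal G^{\pi^{m_i}}$ attached to the character $D$ modulo $\pi^{m_i}$ [MRT2, §1.2]. Since $T'\in T_i+\hat O_i+\pi\hat O_{i+1}$, its completion is $\hat O_{i+1}$.

The Hopf map $O_n\to H$, $s_i\mapsto g^{p^i}$, is surjective modulo $\pi$, and hence surjective. So $G$ is a closed subgroup of $\mathcal E=\operatorname{Spec}O_n$. Put $t_j=s_{n-j}$ and $\mathcal F=\mathcal E/G$.

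For a general order $H=H_+[g]$ with $\Gamma_+=\langle g^{p^r}\rangle$, use $\mathbb G_m^r\times\mathcal E_+$, where $\mathcal E_+$ is the group just constructed for $H_+$. ∎

## 4. A nilpotent matrix that does not lift

From now on $p$ is odd. Let $I$ be a finite set with functions $x,y,d:I\to\mathbb Z$. Say that an $I\times I$ matrix $N$ has *type $c$* if
$$N_{ij}\ne0\ \Longrightarrow\ x_i\le x_j,\quad y_i\le y_j,\quad d_j=d_i+c .$$
For a matrix $Z$ over $\mathbb F_p$, let $\tilde Z$ be its entrywise Teichmüller lift. If $Z^r=0$, we regard $\tilde Z^r/p$ as a matrix over $\mathbb F_p$.

**Proposition 5.** *There exist $I,x,y,d$, an integer $q\ge1$, and a matrix $Z$ over $\mathbb F_p$ of type $1$ with $Z^q=0$, all depending only on $p$, such that*
$$\tilde Z^{q+1}/p\ne\sum_{r+s=q-1}Z^sNZ^r$$
*for every matrix $N$ of type $2$ over $k$.*

*Proof.* Consider bounded complexes of finite-dimensional representations of a finite poset over $\mathbb F_p$. Say that such a complex *lifts* if, over $k$, it is quasi-isomorphic to the reduction of a bounded complex of representations in finite free $W_2(k)$-modules. If a single representation lifts in this sense, then $H^0$ of the lift is a lift by free modules.

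**Step 1: a sheaf that does not lift.** Let $\sigma=1+\epsilon\in GL_{p+1}(\mathbb F_p)$ be a Jordan block, so that $\sigma^{p^2}=1$. Any lift to $W_2(k)$ has the form $\hat\sigma=1+\tilde\epsilon+pN$, and
$$\hat\sigma^{p^2}=(1+\tilde\epsilon)^{p^2}+p\,(\operatorname{ad}\epsilon)^{p^2-1}N=1+p\epsilon^p .$$
Here we used $(\operatorname{ad}\epsilon)^{2p+1}=0$ and $p^2-1\ge2p+1$. Fix a line $\mathfrak l\not\subset\ker\epsilon^p$. Then $\hat\sigma^{p^2}$ preserves no line lifting $\mathfrak l$.

Inside a finely subdivided three-dimensional cube, choose a closed solid torus $U$ and a simple closed curve $\Sigma\subset\partial U$ of class $p^2$ in $\pi_1(U)=\mathbb Z$. Take both to be unions of cells.

The local system on $U$ with monodromy $\sigma$ is constant along $\Sigma$. Let $\mathcal S$ be its subsheaf that has the full stalk on $U\setminus\Sigma$ and the constant stalk $\mathfrak l$ on $\Sigma$. Extend $\mathcal S$ by zero to the cube.

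Sheaves that are constant on the open cells are the same as representations of the face poset $\mathcal J^3$. Here $\mathcal J$ is the zigzag poset of cells of a subdivided interval.

A lift of $\mathcal S$ would be locally constant on $\Sigma$ and on $U\setminus\Sigma$. Since $\Sigma\subset\partial U$, the local system on $U\setminus\Sigma$ extends to $U$ by direct image. Its monodromy $\hat\sigma$ lifts $\sigma$. The stalks along $\Sigma$ would then give a line that lifts $\mathfrak l$ and is preserved by $\hat\sigma^{p^2}$. So $\mathcal S$ does not lift.

**Step 2: straightening the zigzags.** Any two orientations of a type $A$ quiver are related by reflections at sources and sinks. The reflection at a source $v$ replaces a complex $X_v$ by the cone of $X_v\to\bigoplus_{v\to w}X_w$. It is a derived equivalence with coefficients in any abelian category, and its inverse is given by a shifted cone [BGP, Lad].

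Both operations preserve termwise freeness and commute with reduction modulo $p$. Apply them in each of the three factors of $\mathcal J^3$. We obtain a complex $C$ of representations of a product of chains $\{0,\dots,m\}^3$ that does not lift.

**Step 3: passing to a matrix.** Put $q_0=m+2$ and $\Lambda=\mathbb F_p[\xi_1,\xi_2,z]/(z^{q_0})$. View $C$ as a complex of $\mathbb Z^3$-graded $\Lambda$-modules that vanish outside $\{0,\dots,m\}^3$. Truncating a graded free resolution far to the left gives a quasi-isomorphism
$$[\mathcal V\to F_1\to\dots\to F_r]\to C .$$
The $F_i$ are finite free over $\Lambda$. By the syzygy theorem, $\mathcal V$ is finite free over $\mathbb F_p[\xi_1,\xi_2]$.

We recover $C$ from $\mathcal V$ by a contraction familiar from $N$-complexes [Ka]. For a finitely generated graded $\Lambda$-module $X$ and $(a,b,c)\in\{0,\dots,m\}^3$, let $\Psi(X)_{a,b,c}$ be the bounded complex
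$$\cdots\to X_{a,b,c-q_0}\to X_{a,b,-1}\to X_{a,b,c}\to X_{a,b,q_0-1}\to X_{a,b,c+q_0}\to\cdots .$$
Its differentials are powers of $z$, and $X_{a,b,c}$ sits in degree $0$.

These complexes form a complex of representations of $\{0,\dots,m\}^3$. The transition maps in $a$ and $b$ are $\xi_1$ and $\xi_2$. The transition map in $c$ is $z$ on the terms that involve $c$, and the identity on the others.

The functor $\Psi$ is exact, it sends free $\Lambda$-modules to acyclic complexes, and $\Psi(C)=C$. Hence $\Psi(\mathcal V)$ is quasi-isomorphic to a shift of $C$.

Choose a homogeneous basis $v_i$ of $\mathcal V$ over $\mathbb F_p[\xi_1,\xi_2]$, of degrees $(-x_i,-y_i,d_i)$. Write
$$zv_i=\sum_j(Z_0)_{ij}\,\xi_1^{x_j-x_i}\xi_2^{y_j-y_i}v_j .$$
Then $Z_0$ has type $1$ and $Z_0^{q_0}=0$.

A type $1$ lift of $Z_0$ to $W_2(k)$ with vanishing $q_0$th power would lift $\mathcal V$. It would then lift $\Psi(\mathcal V)$, and hence $C$. So no such lift exists. Expanding $(\tilde Z_0-pN)^{q_0}$, this says that
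$$O:=\tilde Z_0^{q_0}/p\ne\sum_{r+s=q_0-1}Z_0^sNZ_0^r\quad\text{for all $N$ of type }1.\tag{8}$$

**Step 4: doubling.** Replace each index $i$ by two indices with the same $x$ and $y$, and with $d$-values $2d_i$ and $2d_i+1$. Put
$$Z=\begin{pmatrix}0&1\\Z_0&0\end{pmatrix},\qquad q=2q_0 .$$
Then $Z$ has type $1$ and $Z^2=\operatorname{diag}(Z_0,Z_0)$. The upper right block of $\tilde Z^{q+1}/p$ is $O$.

For $N$ of type $2$ we have
$$\sum_{r+s=q-1}Z^sNZ^r=\sum_{r+s=q_0-1}Z^{2s}(ZN+NZ)Z^{2r}.$$
The upper right block of $ZN+NZ$ has type $1$ for the old indices. So (8) proves the proposition. ∎

## 5. Proof of Theorem C

We build a Hopf order from $Z$. We then show that a filtered embedding would solve the equation excluded by Proposition 5. For a matrix $X$, write $X^{(p^r)}$ for its entrywise $p^r$th power and $[X]$ for its entrywise Teichmüller lift.

### 5.1 A triangular matrix over $k[[u]]$

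Take the data of Proposition 5, translating $y$ so that $y\ge0$. Adjoin a copy $i^*$ of each $i\in I$, with $y_{i^*}=y_i$ and $d_{i^*}=d_i-1$. Number all the indices $1,\dots,n$, where $n=2|I|$, in this order:

- first the elements of $I$, by decreasing $x$, with ties broken by decreasing $d$;
- then the copies, by increasing $d$.

Extend $Z$ to an $n\times n$ matrix $Y$ by setting $Y_{i^*i}=1$ and all other new entries to $0$. Then $Y$ is strictly lower triangular and $Y^{q+1}=0$. Its nonzero entries $Y_{ij}$ have $j\in I$ and $d_j=d_i+1$.

Put $w_h=y_hp^{\max(d)-d_h}$. Choose positive integers $m_n,\dots,m_1$, in that order, such that
$$p^{2q+2}\mid m_h\quad(h\in I),\qquad v_p(m_h)=q\quad(h\notin I).$$
Take each $m_h$ sufficiently large in terms of $p$, $q$, the $w_i$ and the earlier choices. Finally take $e_0$ sufficiently large in terms of $m_1$, and assume $e\ge e_0$. We identify $R/p$ with $k[[u]]/u^e$, where $u^\infty=0$.

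Put $l_h=m_h+w_h$ and $L_h=l_h+\dots+l_n$, so that $L_h<2l_h$. As before, $u^m$ denotes $\operatorname{diag}(u^{m_h})$, and similarly for other exponent vectors. Define
$$a=\sum_{s=0}^q u^{m/p^s}Y^s,\qquad\Omega=a\,u^w,\qquad M^0=u^{-w}Yu^{pw}.$$
These matrices have entries in $\mathbb F_p[u]$. The matrix $\Omega$ is lower triangular with diagonal $u^l$, and
$$\Omega^{(p)}=\Omega M^0+u^{pl}.$$

Column $j$ of $\Omega^{-1}$ has poles of order at most $L_j$. Hence $M=\Omega^{-1}\Omega^{(p)}$ is integral, and
$$M\equiv M^0\pmod{u^{L_{j+1}}}\quad\text{in column }j<n.\tag{9}$$

### 5.2 The Hopf order

Let $\bar\gamma_1,\dots,\bar\gamma_n$ be a basis of the elementary abelian group $C_p^n$. Let $f_i$ be the additive function on this group with $f_i(\bar\gamma_h)=\Omega_{hi}$. Since $f_j^p=\sum_iM_{ij}f_i$, the products $\prod f_i^{c_i}/c_i!$ with $0\le c_i<p$ span a Hopf order over $k[[u]]$. Its dual is
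$$k[[u]][S_1,\dots,S_n]/(S_i^p),\qquad\text{with}\quad\bar\gamma_h=\prod_{i\le h}\exp_{<p}(\Omega_{hi}S_i),$$
where $\exp_{<p}(X)=\sum_{c<p}X^c/c!$.

Put
$$\bar D_h=\prod_{i<h}\exp_{<p}(\Omega_{hi}S_i),\qquad\bar T_h=(\bar\gamma_h\bar D_h^{-1}-1)/u^{l_h}.$$
Then $\bar T_h\equiv S_h\bmod uS_h^2$. So $\bar T_1,\dots,\bar T_h$ generate a Hopf order $\bar H_h$ in the group algebra of $\langle\bar\gamma_1,\dots,\bar\gamma_h\rangle$, with relations $\bar T_i^p=0$. We also have $\bar D_h^p=1$ and $\bar\gamma_h\equiv1\bmod u^{m_h/p^q}$.

Now put $\gamma_h=g^{p^{n-h}}$. We construct Hopf orders $H_h=R[T_1,\dots,T_h]\subset K[\langle\gamma_h\rangle]$ together with Hopf isomorphisms
$$H_h/\pi^{2l_h}\cong\bar H_h/u^{2l_h},\qquad T_i\mapsto\bar T_i,\quad\gamma_i\mapsto\bar\gamma_i.\tag{10}$$

Put $H_0=R$ and $D_1=1$. For $h>1$, use (10) for $h-1$ to lift $\bar D_h$ to a unit $D_h\in H_{h-1}$ of augmentation $1$. Set $T_h=(\gamma_hD_h^{-1}-1)/\pi^{l_h}$. Since $m_{h-1}$ is large compared with $m_h$,
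$$(1+\pi^{l_h}T_h)^p=\gamma_{h-1}D_h^{-p}\equiv1\pmod{\pi^{(p+2)l_h}H_{h-1}}.$$
As $e$ is large, $T_h$ satisfies a monic equation of degree $p$ over $H_{h-1}$ that reduces to $T_h^p=0$ modulo $\pi^{2l_h}$. Furthermore,
$$1+\pi^{l_h}\Delta T_h=(1+\pi^{l_h}T_h)^{\otimes2}\cdot(D_h\otimes D_h)/\Delta D_h .$$
The last factor agrees modulo $\pi^{3l_h}$ with its barred counterpart, which is $\equiv1\bmod u^{l_h}$. So $\Delta T_h$ is integral and agrees with $\Delta\bar T_h$ modulo $\pi^{2l_h}$. The antipode is a convolution power of the identity, so it preserves $H_h$. This proves (10).

Let $G_h=\operatorname{Spec}H_h$ and $G=G_n$. **Suppose that $G$ is a closed subgroup of a filtered group scheme $\mathcal E$ of dimension $n$, with $t_h|_G=\gamma_h$.** We derive a contradiction.

### 5.3 The Lie algebra of $\mathcal E$

Put $\mathcal E^{>h}=\ker(\mathcal E\to\mathcal E_h)$. By (10), $G_k$ has order $p^n$ and is killed by Frobenius. It is therefore the Frobenius kernel of $\mathcal E_k$. So both fibres of $G\cap\mathcal E^{>h}$ have order $p^{n-h}$, and this group is flat. Consequently $G_h\to\mathcal E_h$ is a closed immersion.

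By (10), the cotangent spaces of $G_h$ and $\mathcal E_h$ at the identity agree modulo $\pi^{2l_h}$. Lift $dT_h$ to a cotangent vector $\eta_h$ of $\mathcal E_h$. Then $\eta_1,\dots,\eta_h$ is a basis for the cotangent space of $\mathcal E_h$, and $dt=\Omega'\eta$ with $\Omega'$ lower triangular.

Let $\Omega(\pi)$ be obtained from $\Omega$ by lifting coefficients to their Teichmüller representatives and substituting $\pi$ for $u$. Since $d\bar\gamma_h=\sum_i\Omega_{hi}\,d\bar T_i$, row $h$ of $\Omega'-\Omega(\pi)$ is divisible by $\pi^{2l_h}$. As $2l_h>L_h$, we get $\Omega(\pi)^{-1}\Omega'\equiv1\bmod\pi$. After a triangular change of basis we may therefore assume that
$$dt=\Omega(\pi)\,\eta .$$
In particular $v_K(\lambda_h)=l_h$.

### 5.4 An equation in Witt vectors of length two

We use three standard facts from Cartier theory [Zi1].

- Taking $p$-typical curves is exact on smooth commutative formal groups.
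- If the tangent vectors of curves $\delta_i$ form a basis, every curve has the form $\sum_{r,i}V^r[c_{ri}]\delta_i$.
- The curves of $\hat{\mathbb G}_m$ form $W(R)$, with its usual $F$, $V$ and Teichmüller action.

Through the characters $t_h$, the curves of $\mathcal E^{>j-1}$ form a submodule $\mathcal C_j\subset W(R)^n$. Choose $\delta_j\in\mathcal C_j$ lifting the curve $[\pi^{l_j}]$ of $\mathcal G^{\lambda_j}$, with tangent vector equal to column $j$ of $\Omega(\pi)$. Then $F\delta_j-[\pi^{(p-1)l_j}]\delta_j\in\mathcal C_{j+1}$.

So the matrix $\delta$ with columns $\delta_j$ satisfies, modulo $V^2$,
$$\delta=[\Omega(\pi)]+VX,\qquad F\delta=\delta[M^1]+V(\Omega(\pi)M').$$
Here $M^1$, $X$ and $M'$ are matrices over $R$, and $X$ and $M'$ are strictly lower triangular.

Reduce modulo $p$, and lift these matrices to $k[[u]]$. The zeroth Witt components give $M^1\equiv M\bmod u^{e-L_1}$. By (9), the first Witt components then give
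$$X^{(p)}\equiv X(M^0)^{(p)}+\Omega M'+C_1\pmod{u^{L_{j+1}}}\quad\text{in column }j<n,$$
where $C_1$ is the first Witt component of $[\Omega][M^0]$.

All four terms are strictly lower triangular, and the columns of $\Omega^{-1}$ after the $j$th have poles of order at most $L_{j+1}$. So we can turn the congruence into an equality by changing $M'$, keeping it integral and strictly lower triangular. Over $W_2(k[[u]])$, the matrix $\delta=[\Omega]+VX$ now satisfies
$$F\delta=\delta[M^0]+[u^{pl}]+V(\Omega M').$$

Put $\vartheta=\delta[u^{-w}]$ and $N=u^wM'u^{-p^2w}$. Then $\vartheta$ has entries in $W_2(k((u)))$, and
$$F\vartheta=\vartheta\tilde Y+[u^{pm}]+V(aN).\tag{11}$$

### 5.5 The contradiction

Let $\mathcal O$ be the valuation ring of the perfect closure of $k((u))$. Over that closure $F$ is invertible. Since $\tilde Y$ is nilpotent and fixed by $F$, equation (11) gives
$$\vartheta=\sum_{r\ge0}F^{-r-1}\big([u^{pm}]+V(aN)\big)\,\tilde Y^r .\tag{12}$$
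We use the fact that this expression contains no fractional powers of $u$. Put
$$O_v=\tilde Y^v/p\quad(v>q),\qquad B_v=\sum_{r+s=v-1}Y^sN^{(p^{-r-1})}Y^r\quad(v\ge1).$$

In (12), the terms $[u^{m/p^r}]\tilde Y^r$ with $r\le q$ are defined over $k((u))$. For $r>q$ they equal $V(u^{m/p^{r-1}}O_r)$, which is still defined over $k((u))$ when $r=q+1$. Removing the terms with $r\le q+1$, we find that
$$\sum_{v=1}^{q}u^{m/p^v}B_v+\sum_{v>q}u^{m/p^v}(B_v+O_{v+1})$$
has entries in $k((u))$.

For $v>q$ we have $B_{v+1}=YB_v$ and $O_{v+1}=YO_v$. Put
$$\Xi=B_{q+1}+O_{q+2},\qquad\rho_h=m_h/p^{q+1}.$$
The entries of $N$ have valuation at least $-p^2\max(w)$. Since $p\ge3$ and $m_h$ is large, row $h$ of the first sum lies in $u^{2\rho_h}\mathcal O$. Thus, for all $h$ and $j$,
$$u^{\rho_h}\Xi_{hj}+\sum_{s=1}^qu^{\rho_h/p^s}(Y^s\Xi)_{hj}\ \in\ k((u))+u^{2\rho_h}\mathcal O.\tag{13}$$
For $s\ge1$, the entry $(Y^s\Xi)_{hj}$ is an $\mathbb F_p$-linear combination of entries $\Xi_{ij}$ with $i\in I$ and $i<h$. Each such $i$ has $\rho_i\ge2\rho_h$.

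For $h\in I$, all the exponents $\rho_h/p^s$ in (13) are integers. Induction on $h$ therefore gives
$$\Xi_{hj}\in k((u))+u^{\rho_h}\mathcal O\qquad(h\in I).$$
Substituting this into (13) for $h\notin I$, we obtain
$$u^{\rho_h}\Xi_{hj}\in k((u))+\sum_{s=1}^qu^{\rho_h/p^s}k((u))+u^{2\rho_h}\mathcal O .$$
For these $h$ we have $v_p(\rho_h)=-1$. On the right, every exponent below $2\rho_h$ is either an integer or has $p$-adic valuation at most $-2$. So the monomial $u^{\rho_h}$ does not occur there. Hence
$$\text{the constant term of }\Xi_{hj}\text{ is zero for every }h\notin I.\tag{14}$$

Take $h=i^*$ and $j\in I$ with $d_j=d_i+q+1$. Then
$$(O_{q+2})_{hj}=(\tilde Z^{q+1}/p)_{ij},$$
and
$$(B_{q+1})_{hj}=\sum_{r+s=q}\ \sum_{\alpha,\beta}(Y^s)_{h\alpha}\,N_{\alpha\beta}^{\,p^{-r-1}}\,(Y^r)_{\beta j}.$$
Only terms with $d_\beta=d_\alpha+2$ and $r=d_j-d_\beta$ contribute.

The terms with $s=0$ vanish. Indeed, $(Y^q)_{\beta j}\ne0$ forces $\beta\notin I$. Then $d_\beta=d_h+2$ forces $\beta>h$, so $N_{h\beta}=0$.

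In the other terms $\alpha\in I$ and $\beta<\alpha$. Hence $\beta\in I$ and $x_\alpha\le x_\beta$. Moreover,
$$N_{\alpha\beta}\in u^{w_\alpha-p^2w_\beta}k[[u]],\qquad w_\alpha-p^2w_\beta=p^{\max(d)-d_\alpha}(y_\alpha-y_\beta).$$
So the constant term $c_{\alpha\beta}$ of $N_{\alpha\beta}$ vanishes unless $y_\alpha\le y_\beta$.

Define an $I\times I$ matrix $N'$ by $N'_{\alpha\beta}=-c_{\alpha\beta}^{\,p^{d_\beta}}$ when $d_\beta=d_\alpha+2$, and $N'_{\alpha\beta}=0$ otherwise. By what we have just shown, $N'$ has type $2$. Raising the identity (14) to the power $p^{d_j+1}$ gives
$$(\tilde Z^{q+1}/p)_{ij}=\sum_{r+s=q-1}(Z^sN'Z^r)_{ij}.$$
Both sides vanish when $d_j\ne d_i+q+1$, so this holds for all $i,j\in I$. That contradicts Proposition 5 and proves Theorem C. ∎
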